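\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\con}{\mathfrak c}
\newcommand{\Myc}{\mathfrak P_2}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\FA}{\mathbf{FA}}
\newcommand{\nor}{\mathbf{nor}}
\newcommand{\basis}{\mathbf{basis}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\dn}{\mathrm{dn}}
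\newcommand{\up}{\mathrm{up}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Martin's Minimum and the Mycielski ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartoszy\'nski and Ros{\l}anowski
that $\MA+\neg$CH is consistent with the failure of the Forcing Axiom
throughout their class of $\omega^\omega$--bounding forcing notions with
norms. All these failures follow, in ZFC, from the single equality
$\cov(\Myc)=\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}
For a forcing notion $\bQ$ and a cardinal $\mu$, the axiom $\FA_\mu(\bQ)$
says that any $\mu$ dense subsets of $\bQ$ are met by one directed set.
Martin's Axiom $\MA$ asserts this when $\bQ$ is ccc and $\mu<\con$. One may
ask how little it can yield for forcing notions that are not ccc.

Stepr\=ans \cite[\S 2]{CRSW} found a model of $\MA+\neg$CH in which
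$\FA_{\aleph_1}$ fails for Silver forcing. Sacks forcing was treated by
Judah, Miller and Shelah \cite{JMS} and by Veli\v ckovi\'c \cite{Ve}.
Bartoszy\'nski and Ros{\l}anowski \cite{BR} then obtained the failure
simultaneously for a large class $\cK$ of the forcing notions with norms of
Ros{\l}anowski and Shelah \cite{RS}. They attach a graph of generic
conditions to each member of $\cK$, and carry a property of all finite
products of these graphs through an iteration. Whenever a forcing threatens
that property, they destroy its chain condition. In \cite[\S 5]{BR} they
ask for one combinatorial principle that would account for all the
failures.

Here we show that $\cov(\Myc)=\aleph_1$ is such a principle, where $\Myc$
is the Mycielski ideal. This splits their theorem into two independent
steps. The first is a ZFC implication and involves no iteration (Sections
2 and 3). The second is to force $\MA+\cov(\Myc)=\aleph_1$, and involves no
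creatures (Section 4). For this we add Cohen reals and specialize them at
limit stages, after which no ccc forcing can do harm. A single
$\Delta$--system argument takes the place of the graphs, the destruction of
chain conditions and the preservation lemmas.

The consistency statement of the second step goes back to Stepr\=ans
\cite[\S 2]{CRSW}; we prove it in full. For Silver forcing, the first step
is the familiar fact that sets in $\Myc$ are Silver null (see Brendle
\cite{Br}). Its extension to $\cK$ appears to be new. Several devices are
borrowed. Cohen generic witnesses, and the use of their genericity at limit
stages, occur in \cite{BR}, and Proposition \ref{split} adapts
\cite[Proposition 1.3]{BR} to two creatures. The coding in Conclusion
\ref{zfc} resembles one used by Shelah and Stepr\=ans \cite{ShSt} to
compare Mycielski ideals. Specializing by finite conditions comes from
Baumgartner, Malitz and Reinhardt \cite{BMR} (compare also \cite{ARS}). It
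is a well known way of making a property indestructible, and we claim no
priority for its use here.
\medskip

\noindent{\bf Notation}\quad As in \cite{BR} and \cite{RS}, $p\leq q$ means
that {\em $q$ is stronger than $p$}. We write $\nu\vartriangleleft\eta$ if
$\nu$ is a proper initial segment of $\eta$, and $\lh(\eta)$ for the length
of $\eta$. For functions $g,g'$, the relation $g\perp g'$ means that they
disagree at some point of their common domain.
\medskip

\noindent{\bf What do we need from \cite{RS}?}\quad Only definitions. We
list the parts that are used. Let $(K,\Sigma)$ be a strongly finitary
creating pair (nice and smooth, as always in \cite{RS}) or tree--creating
pair for $\bH$.
\begin{enumerate}
\item[(F1)] \cite[\S\S 1.1--1.3, 3.3.4]{RS} The sets $\bH(i)$ are finite.
We put $\Omega=\prod_{i<\omega}\bH(i)$ and
$\varphi(m)=\prod_{i<m}|\bH(i)|$. Each $t\in K$ has a norm $\nor[t]\geq0$
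and a non-empty set $\basis(t)$ of finite initial segments of elements of
$\Omega$. Each $u\in\basis(t)$ has a finite non-empty set $\pos(u,t)$ of
proper extensions. We have $t\in\Sigma(t)$. If $s\in\Sigma(t)$ and
$u\in\basis(t)$, then $\Sigma(s)\subseteq\Sigma(t)$, $u\in\basis(s)$ and
$\pos(u,s)\subseteq\pos(u,t)$.

\item[(F2)] \cite[1.3.3, 1.3.5]{RS} For a tree--creature $t$, the basis is
a singleton $\{\eta\}$, and $\pos(t)=\pos(\eta,t)$ is a
$\vartriangleleft$--antichain. A condition in $\bQ^\tree_1(K,\Sigma)$ is a
system $p=\langle t_\eta:\eta\in T\rangle$ of members of $K$. Here $T$ is a
quasi tree (a set of finite sequences with a $\vartriangleleft$--least
element, the root), $\basis(t_\eta)=\{\eta\}$, and $\pos(t_\eta)$ is the
set of immediate successors of $\eta$ in $T$. The norms must tend to
infinity along each infinite branch. A condition
$\langle r_\eta:\eta\in T'\rangle$ is stronger than $p$ if $T'\subseteq T$
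and each $r_\eta$ is obtained by $\Sigma$ from the creatures $t_\nu$ at the
non-maximal nodes of a well founded quasi tree in $T$ with root $\eta$. We
let $[p]\subseteq\Omega$ be the set of infinite branches of $T$.

\item[(F3)] \cite[1.1.10, \S 1.2]{RS} For a creature $t$, members of the
basis have length $m^t_\dn$ and their possible extensions have length
$m^t_\up$. A condition in $\bQ^*_f(K,\Sigma)$ or
$\bQ^*_{{\rm w}\infty}(K,\Sigma)$ is a sequence $p=(w,t_0,t_1,\ldots)$ in
which $w\in\basis(t_0)$ and every extension of $w$ allowed by
$t_0,\ldots,t_i$ lies in $\basis(t_{i+1})$. With $m_i=m^{t_i}_\dn$, the
respective norm requirements are
\[(\forall k)(\forall^\infty i)\big(\nor[t_i]>f(k,m_i)\big)
\qquad\text{and}\qquad \limsup_i\nor[t_i]=\infty.\]
Replacing each $t_i$ by a member of $\Sigma(t_i)$ gives a stronger
condition, provided the norm requirement still holds. We let $[p]$ be the
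set of $x\in\Omega$ which extend $w$ and satisfy
$x\rest m_{i+1}\in\pos(x\rest m_i,t_i)$ for all $i$.

In (F2) and (F3) alike, $[p]\neq\emptyset$, and $p\leq q$ implies
$[q]\subseteq[p]$.

\item[(F4)] \cite[2.2.1, 2.3.2]{RS} Suppose the pair is {\em $2$--big}
(written $\bar2$--big for creating pairs). If $\nor[t]>1$,
$u\in\basis(t)$ and $Y$ is any set, then there is $s\in\Sigma(t)$ with
$\nor[s]\geq\nor[t]-1$ such that $\pos(u,s)$ is contained in $Y$ or
disjoint from $Y$.

\item[(F5)] \cite[2.3.4]{RS} Suppose the pair is {\em t--omittory}, $p$ is
as in (F2) and $\eta\trianglelefteq\rho$ are in $T$. Then there is
$s\in\Sigma(t_\nu:\nu\in T,\ \eta\trianglelefteq\nu\trianglelefteq\rho)$
with $\nor[s]\geq\nor[t_\rho]-1$ and $\pos(s)\subseteq\pos(t_\rho)$.

\item[(F6)] \cite[1.1.12]{RS} An {\em $\bH$--fast} function
$f:\omega\times\omega\to\omega$ satisfies
$f(k+1,m)\geq f(k,m)+\varphi(m)$ for all $k,m$.

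\item[(F7)] \cite[2.1.10, 1.2.5(3)]{RS} Suppose the pair {\em captures
singletons}. Then for each $v\in\pos(u,t)$ there is $s\in\Sigma(t)$ with
$\pos(u,s)=\{v\}$. Moreover the pair is {\em forgetful}: for each $s\in K$,
the set $\{v\rest[m^s_\dn,m^s_\up):v\in\pos(u,s)\}$ does not depend on $u$.
\end{enumerate}
\medskip

\noindent{\bf The class and the theorem.}\quad Both definitions below are
those of \cite{BR}.

\begin{definition}
A pair $(K,\Sigma)$ is {\em typical} if $|\pos(u,t)|\geq2$ whenever
$t\in K$, $\nor[t]>1$ and $u\in\basis(t)$.
\end{definition}

\begin{proposition}\label{split}
Let $(K,\Sigma)$ be strongly finitary, typical and $2$--big. Suppose that
$t^0,t^1\in K$ have norms greater than $3$ and
$u\in\basis(t^0)\cap\basis(t^1)$. Then there are $s^e\in\Sigma(t^e)$, for
$e<2$, such that $\nor[s^e]\geq\nor[t^e]-2$ and
$\pos(u,s^0)\cap\pos(u,s^1)=\emptyset$.
\end{proposition}

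\begin{proof}
Among all $e<2$ and $r\in\Sigma(t^e)$ with $\nor[r]\geq\nor[t^e]-1$, choose
those for which $|\pos(u,r)|$ is least. By symmetry assume $e=0$. Let $Y$
be $\pos(u,r)$ with one point removed. Apply (F4) with this $Y$ to $r$ and
to $t^1$, getting $s^0$ and $s^1$. By minimality
$\pos(u,s^1)\not\subseteq Y$, so $\pos(u,s^1)$ is disjoint from $Y$. Since
$\nor[s^0]>1$, the set $\pos(u,s^0)\subseteq\pos(u,r)$ has at least two
points. So it meets $Y$, and hence is contained in $Y$.
\end{proof}

\begin{definition}\label{classK}
The class $\cK$ consists of the non-trivial forcing notions of the
following four types. In each, $(K,\Sigma)$ is a strongly finitary typical
pair for $\bH$, and $(K,\Sigma),\bH\in\mathcal H(\aleph_1)$.
\begin{enumerate}
\item $\bQ^\tree_1(K,\Sigma)$ for a $2$--big tree--creating pair.
\item $\bQ^\tree_1(K,\Sigma)$ for a t--omittory tree--creating pair.
\item $\bQ^*_f(K,\Sigma)$ for an $\bH$--fast $f$ and a $\bar2$--big
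creating pair which has the Halving Property and is simple or gluing.
\item $\bQ^*_{{\rm w}\infty}(K,\Sigma)$ for a creating pair which captures
singletons.
\end{enumerate}
\end{definition}

The Halving Property, simplicity and gluing will play no role.

\begin{theorem}[Bartoszy\'nski and Ros{\l}anowski \cite{BR}]\label{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Some ccc forcing notion of
size $\kappa$ forces both of the following:
\begin{itemize}
\item $\MA$ and $\con=\kappa$;
\item $\neg\FA_{\aleph_1}(\bQ)$ for all $\bQ\in\cK$.
\end{itemize}
\end{theorem}

\section{Shattering forcing notions}
In this section we isolate the property that links a forcing notion to the
Mycielski ideal \cite{My,CRSW}.

\begin{definition}
The ideal $\Myc$ consists of the sets $X\subseteq2^\omega$ such that
$\{z\rest A:z\in X\}\neq2^A$ for every infinite $A\subseteq\omega$. The
least number of members of $\Myc$ that cover $2^\omega$ is $\cov(\Myc)$.
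\end{definition}

Since $\Myc$ is a proper $\sigma$--ideal, $\cov(\Myc)\geq\aleph_1$.

\begin{definition}\label{shatter}
A forcing notion $\bQ$ is {\em shattering} if one can assign to each
$q\in\bQ$ a partial function $z_q$ from $\omega$ to $2$ so that
\begin{enumerate}
\item[(a)] $p\leq q$ implies $z_p\subseteq z_q$, and
\item[(b)] for every $p\in\bQ$ there is an infinite $A\subseteq\omega$ such
that each $g\in2^A$ is contained in $z_q$ for some $q\geq p$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{notFA}
If $\bQ$ is shattering and $\FA_\mu(\bQ)$ holds, then $\cov(\Myc)>\mu$.
\end{proposition}

\begin{proof}
Let $X_\alpha\in\Myc$ for $\alpha<\mu$, and put
\[D_\alpha=\{q\in\bQ:\text{no element of }X_\alpha\text{ extends }z_q\}.\]
Given $p$, take $A$ as in (b), then $g\in2^A$ with no extension in
$X_\alpha$, and then $q\geq p$ with $g\subseteq z_q$. This $q$ is in
$D_\alpha$, so $D_\alpha$ is dense. Let $G$ be a directed set meeting every
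$D_\alpha$. By (a), $\bigcup_{q\in G}z_q$ is a function. Any $z\in2^\omega$
extending it lies outside every $X_\alpha$.
\end{proof}

\section{Why are the members of $\cK$ shattering?}
The reason is that each condition has infinitely many places at which it
can be shrunk in two disjoint ways, and these choices are independent.

\begin{lemma}\label{switch}
Let $p\in\bQ\in\cK$. There are clopen sets $U^0_n,U^1_n\subseteq\Omega$
(for $n<\omega$) with $U^0_n\cap U^1_n=\emptyset$, such that for every
$c\in2^\omega$ some $q\geq p$ satisfies $[q]\subseteq\bigcap_nU^{c(n)}_n$.
\end{lemma}

\begin{proof}
The cases are numbered as in Definition \ref{classK}.
\medskip

\noindent{\sc Cases 1 and 2:}\quad $p=\langle t_\eta:\eta\in T\rangle$.

For each $\eta\in T$ with $\nor[t_\eta]>3$ we choose two replacements
$s^0_\eta,s^1_\eta$ for $t_\eta$, of the kind allowed in (F2). They will
have norms at least $\nor[t_\eta]-2$, and every member of $\pos(s^0_\eta)$
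will be incomparable with every member of $\pos(s^1_\eta)$. In Case 1,
apply Proposition \ref{split} with $t^0=t^1=t_\eta$. In Case 2, typicality
gives distinct $\nu_0,\nu_1\in\pos(t_\eta)$. For $e<2$ pick
$\rho_e\trianglerighteq\nu_e$ in $T$ with
$\nor[t_{\rho_e}]\geq\nor[t_\eta]$, and apply (F5) to $\eta$ and $\rho_e$.

Put $\ell_0=0$. Given $\ell_n$, let $F_n$ be the set of
$\vartriangleleft$--minimal elements of
\[\{\eta\in T:\lh(\eta)\geq\ell_n\text{ and }\nor[t_\eta]>3\}.\]
Every branch of $T$ meets the antichain $F_n$, so $F_n$ is finite by
K\"onig's lemma. Let $\ell_{n+1}$ exceed the lengths of all members of
$\pos(s^e_\eta)$ for $\eta\in F_n$, $e<2$. Nodes of $F_n$ have lengths in
$[\ell_n,\ell_{n+1})$, so the sets $F_n$ are pairwise disjoint. Let $U^e_n$
consist of those $x\in\Omega$ which extend a member of
$\bigcup_{\eta\in F_n}\pos(s^e_\eta)$. The sets $U^0_n,U^1_n$ are clopen
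and disjoint.

Given $c$, put $r_\eta=s^{c(n)}_\eta$ for $\eta\in F_n$, and
$r_\eta=t_\eta$ for all other $\eta\in T$. Let $T'\subseteq T$ be the least
set which contains the root of $T$ and includes $\pos(r_\eta)$ whenever it
contains $\eta$. No norm has dropped by more than $2$, so
$q=\langle r_\eta:\eta\in T'\rangle$ is a condition stronger than $p$.

Let $x\in[q]$, and let $\eta$ be the initial segment of $x$ in $F_n$. We
claim that $\eta\in T'$. Otherwise
$\nu\vartriangleleft\eta\vartriangleleft\nu'$ for some $\nu\in T'$ and
$\nu'\in\pos(r_\nu)$. Then $r_\nu\neq t_\nu$, so $\nu\in F_m$ for some $m$,
and $\ell_m<\lh(\eta)<\ell_{m+1}$. Thus $m=n$, which is impossible because
$F_n$ is an antichain. Hence $\eta\in T'$, and $x$ extends a member of
$\pos(s^{c(n)}_\eta)$. So $x\in U^{c(n)}_n$.
\medskip

\noindent{\sc Cases 3 and 4:}\quad $p=(w,t_0,t_1,\ldots)$.

We shall find an infinite $I\subseteq\omega$ and creatures
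$s^0_i,s^1_i\in\Sigma(t_i)$, for $i\in I$, such that
\begin{enumerate}
\item[$(\alpha)$] $\pos(u,s^0_i)\cap\pos(u,s^1_i)=\emptyset$ for all
$u\in\basis(t_i)$, and
\item[$(\beta)$] the norm requirement holds however we replace each $t_i$,
$i\in I$, by one of $s^0_i,s^1_i$.
\end{enumerate}
This suffices. Let $i_n$ be the $n$-th element of $I$, and for $i=i_n$ put
\[U^e_n=\{x\in\Omega: x\rest m_i\in\basis(t_i)\text{ and }
x\rest m_{i+1}\in\pos(x\rest m_i,s^e_i)\}.\]
The clopen sets $U^0_n,U^1_n$ are disjoint by $(\alpha)$. Given $c$, we
obtain $q$ by replacing each $t_{i_n}$ with $s^{c(n)}_{i_n}$.

In Case 3, the norm requirement and (F6) give, for each $k$ and all large
$i$,
\[\nor[t_i]-2\varphi(m_i)>f(k+2,m_i)-2\varphi(m_i)\geq f(k,m_i)\geq k.\]
So $I=\{i:\nor[t_i]-2\varphi(m_i)>3\}$ is cofinite. For $i\in I$, start
with the pair $t_i,t_i$ and shrink it by Proposition \ref{split} once for
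each $u\in\basis(t_i)$. There are at most $\varphi(m_i)$ steps, so the
norms stay at least $\nor[t_i]-2\varphi(m_i)$. Later steps preserve the
disjointness gained earlier. The final pair satisfies $(\alpha)$, and the
displayed inequality gives $(\beta)$.

In Case 4, choose an infinite $I$ so that $\nor[t_i]>1$ for $i\in I$, while
the norms $\nor[t_i]$ for $i\notin I$ are unbounded. Then $(\beta)$ is
automatic. For $i\in I$ fix $u\in\basis(t_i)$ and, by typicality, distinct
$v^0,v^1\in\pos(u,t_i)$. By (F7) there are $s^e_i\in\Sigma(t_i)$ with
$\pos(u,s^e_i)=\{v^e\}$. Forgetfulness transfers the disjointness from $u$
to all of $\basis(t_i)$, which gives $(\alpha)$.
\end{proof}

\begin{conclusion}\label{zfc}
Every $\bQ\in\cK$ is shattering. Hence, if $\cov(\Myc)=\aleph_1$, then
$\FA_{\aleph_1}(\bQ)$ fails for every $\bQ\in\cK$.
\end{conclusion}

\begin{proof}
The compact space $\Omega$ has countably many clopen sets; list them as
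$\langle B_j:j<\omega\rangle$. Put $z_q(j)=1$ if $[q]\subseteq B_j$, and
$z_q(j)=0$ if $[q]\cap B_j=\emptyset$. Otherwise leave $z_q(j)$ undefined.
Clause (a) of Definition \ref{shatter} is clear.

Given $p$, take the sets of Lemma \ref{switch} and choose $j_n$ with
$B_{j_n}=U^1_n$. For each $c\in2^\omega$ the lemma yields $q\geq p$ with
$z_q(j_n)=c(n)$ for all $n$. In particular the $j_n$ are distinct, and
$A=\{j_n:n<\omega\}$ witnesses (b). The second assertion follows from
Proposition \ref{notFA}.
\end{proof}

\section{Proof of Theorem \ref{main}}
By Conclusion \ref{zfc}, applied in the extension, it is enough to force
$\MA$, $\con=\kappa$ and $\cov(\Myc)=\aleph_1$. Note that $\kappa$ is
regular. Let $C$ be the set of odd ordinals below $\kappa$. We define a
finite support iteration with iterands $\dot\bQ_\xi$ for $\xi\leq\kappa$.
The required forcing will be $\bP_\kappa$; the last iterand is auxiliary.
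\begin{enumerate}
\item[(i)] If $\xi\in C$, we are handed a $\bP_\xi$--name $\dot A_\xi$ for
an infinite subset of $\omega$. Then $\dot\bQ_\xi$ consists of the finite
partial functions from $\dot A_\xi$ to $2$, ordered by inclusion. It adds a
function $\dot g_\xi:\dot A_\xi\to2$.
\item[(ii)] If $\xi>0$ is a limit, then $\dot\bQ_\xi$ consists of the
finite partial functions $s$ from $C\cap\xi$ to $\omega$ which satisfy
\[\eta\neq\eta'\ \text{ and }\ s(\eta)=s(\eta')\quad\Longrightarrow\quad
g_\eta\perp g_{\eta'}.\tag{$\circledast$}\]
The order is inclusion.
\item[(iii)] At any other stage we are handed a $\bP_\xi$--name for a
partial order on a non-zero ordinal below $\kappa$. We use this order if it
is ccc in $\bV^{\bP_\xi}$, and the trivial order otherwise.
\end{enumerate}
The elements of all iterands lie in $\bV$. So, as usual, we take the
conditions to be finite functions $p$ whose values are actual finite
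functions or ordinals, not names, with
$p\rest\xi\forces p(\xi)\in\dot\bQ_\xi$ for $\xi\in\dom(p)$. Thus
$|\bP_\xi|\leq\kappa$ for all $\xi$, and $|\bP_\kappa|=\kappa$.

Lemma \ref{ccc} will show inductively that each $\bP_\xi$ is ccc, so it has
at most $\kappa^{<\kappa}=\kappa$ nice names of the kinds in (i) and (iii).
The standard bookkeeping \cite[VIII, \S 6]{Ku} ensures that every such name
arising before stage $\kappa$ is handed to us at $\kappa$ many stages of
the appropriate type.

Say that $C\cap\zeta$ is {\em special} if some total function
$C\cap\zeta\to\omega$ satisfies $(\circledast)$. For every successor
ordinal $\zeta\leq\kappa+1$,
\[\forces_{\bP_\zeta}\text{``$C\cap\zeta$ is special''.}\tag{$\boxtimes$}\]
Indeed, write $\zeta=\lambda+n$ with $\lambda$ zero or a limit and
$0<n<\omega$. If $\lambda>0$, the generic function of $\dot\bQ_\lambda$ is
total on $C\cap\lambda$, since a new ordinal can always be given an unused
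value. After shifting its values by $n$, we can give the finitely many
remaining ordinals values of their own.

\begin{lemma}\label{ccc}
$\bP_\xi$ is ccc for every $\xi\leq\kappa+1$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. Only the case $\xi=\delta+1$ with $\delta>0$ a
limit needs an argument. Write conditions of $\bP_{\delta+1}$ as $(p,s)$,
where $p\in\bP_\delta$ forces that $s$ satisfies $(\circledast)$. By
strengthening $p$ we can arrange that $\dom(s)\subseteq\dom(p)$ and
\begin{enumerate}
\item[(a)] $p(\eta)\perp p(\eta')$ whenever $\eta\neq\eta'$ and
$s(\eta)=s(\eta')$;
\item[(b)] for each $\eta\in\dom(s)$ there is $n\notin\dom(p(\eta))$ such
that $p\rest\eta\forces n\in\dot A_\eta$.
\end{enumerate}
Clause (a) can be achieved because $p$ forces
$\dot g_\eta\perp\dot g_{\eta'}$, and it persists under further
strengthening. For (b), go through $\dom(s)$ in decreasing order. At
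$\eta$, strengthen only $p\rest\eta$, so as to force some
$n\notin\dom(p(\eta))$ into the infinite set $\dot A_\eta$. The subsequent
steps leave $p(\eta)$ unchanged.

Let $(p_\alpha,s_\alpha)$, for $\alpha<\omega_1$, be conditions of this
form. We may assume that $\dom(s_\alpha)=\{\eta^\alpha_i:i<k\}$, listed
increasingly with $k$ fixed, and that the sets $\dom(p_\alpha)$ form a
$\Delta$--system with root $r$. Let $n^\alpha_i$ witness (b) for
$\eta^\alpha_i$.

Choose a successor ordinal $\zeta<\delta$ with $r\subseteq\zeta$, and a
$\bP_\zeta$--name $\dot h$ for a function witnessing $(\boxtimes)$.
Strengthen each $p_\alpha\rest\zeta$ so that it decides
$\dot h(\eta^\alpha_i)$ for all $\eta^\alpha_i<\zeta$. Clause (a) still
holds, (b) still holds for $\eta\geq\zeta$, and the sets
$\dom(p_\alpha)\setminus\zeta$ are still pairwise disjoint. Passing to an
uncountable subfamily, we may assume that the following data do not depend
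on $\alpha$:
\begin{itemize}
\item the function $s_\alpha\rest r$;
\item the values $s_\alpha(\eta^\alpha_i)$, $p_\alpha(\eta^\alpha_i)$ and
$n^\alpha_i=n_i$, for $i<k$;
\item the set $L=\{i<k:\eta^\alpha_i<\zeta\}$, and the values decided for
$\dot h(\eta^\alpha_i)$, $i\in L$.
\end{itemize}

Since $\bP_\zeta$ is ccc, there are $\alpha\neq\beta$ and
$q_0\in\bP_\zeta$ stronger than both $p_\alpha\rest\zeta$ and
$p_\beta\rest\zeta$. Let $q$ be
$q_0\cup p_\alpha\rest[\zeta,\delta)\cup p_\beta\rest[\zeta,\delta)$,
modified for each $i\in k\setminus L$ by setting
\[q(\eta^\alpha_i)=p_\alpha(\eta^\alpha_i)\cup\{(n_i,0)\},\qquad
q(\eta^\beta_i)=p_\beta(\eta^\beta_i)\cup\{(n_i,1)\}.\]
By (b) and induction along its domain, $q$ is a condition in $\bP_\delta$
stronger than $p_\alpha$ and $p_\beta$.

The union $s=s_\alpha\cup s_\beta$ is a function, because
$\dom(s_\alpha)\cap\dom(s_\beta)\subseteq r$. To see that $q$ forces
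$(\circledast)$ for $s$, it suffices to consider distinct
$\eta=\eta^\alpha_i$ and $\eta'=\eta^\beta_j$ with $s(\eta)=s(\eta')$.
\begin{itemize}
\item If $i\neq j$, then
$s_\alpha(\eta^\alpha_i)=s_\alpha(\eta^\alpha_j)$. So (a) gives
$p_\alpha(\eta^\alpha_i)\perp p_\alpha(\eta^\alpha_j)
=p_\beta(\eta^\beta_j)$.
\item If $i=j\in L$, then $q$ forces $\dot h(\eta)=\dot h(\eta')$.
\item If $i=j\notin L$, then $q(\eta)$ and $q(\eta')$ disagree at $n_i$.
\end{itemize}
In each case $q\forces\dot g_\eta\perp\dot g_{\eta'}$. Thus $(q,s)$ is a
common extension of $(p_\alpha,s_\alpha)$ and $(p_\beta,s_\beta)$.
\end{proof}

Let $G\subseteq\bP_\kappa$ be generic and work in $\bV[G]$. Counting nice
names gives $\con\leq\kappa$, and the stages of type (i) give
$\con\geq\kappa$. It suffices to verify $\MA$ for ccc orders on ordinals
below $\kappa$ \cite[II, 3.1]{Ku}. Such an order, together with any fewer
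than $\kappa$ dense sets, lies in an intermediate model. The order is
handed to us at a later stage of type (iii). It is ccc at that stage, since
an uncountable antichain would remain one in $\bV[G]$. So that stage adds a
filter meeting the given dense sets, and $\MA$ holds.

Each infinite $A\subseteq\omega$ equals $A_\xi$ for $\kappa$ many
$\xi\in C$. List these ordinals without repetition as $\xi(A,\alpha)$,
$\alpha<\kappa$. For $\alpha<\omega_1$ let
\[X_\alpha=\{z\in2^\omega: g_{\xi(A,\alpha)}\not\subseteq z
\text{ for every infinite }A\subseteq\omega\}.\]
The functions $g_{\xi(A,\alpha)}\in2^A$ witness that $X_\alpha\in\Myc$.
Suppose that some $z\in2^\omega$ belongs to no $X_\alpha$. Then
\[E_z=\{\xi\in C:g_\xi\subseteq z\}\]
is uncountable. But every function satisfying $(\circledast)$ is one-to-one
on $E_z$. So $\bQ_\kappa$, which is ccc by Lemma \ref{ccc}, makes $E_z$
countable by $(\boxtimes)$. This is a contradiction. Hence the sets
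$X_\alpha$ cover $2^\omega$ and $\cov(\Myc)=\aleph_1$. The proof of Theorem
\ref{main} is complete. \qed
\medskip

The same model gives the corollary stated in \cite[\S 4]{BR}.

\begin{corollary}
In $\bV[G]$, every shattering forcing notion, and so every member of $\cK$,
forces that $\kappa$ has cardinality at most $\aleph_1$.
\end{corollary}

\begin{proof}
Let $z\in2^\omega$ extend $z_q$ for all $q$ in the generic filter. By
Definition \ref{shatter}(b) and density, for each $\alpha<\kappa$ the set
$E_z$ contains some $\xi(A,\alpha)$. So $|E_z|=|\kappa|$. By $(\boxtimes)$,
all proper initial segments of $E_z$ are countable, and therefore
$|E_z|\leq\aleph_1$.
\end{proof}

\section{An open problem}
Brendle \cite[Theorem 3.3]{Br} showed that $\aleph_1$ Silver null sets may
cover the reals while $\cov(\Myc)=\aleph_2$. So the converse of Proposition
\ref{notFA} can fail for an individual forcing notion. We do not know
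whether, under $\MA$, our principle is needed for the whole class.

\begin{problem}
Assume $\MA+\neg$CH, and suppose that $\FA_{\aleph_1}(\bQ)$ fails for every
$\bQ\in\cK$. Does it follow that $\cov(\Myc)=\aleph_1$?
\end{problem}

\end{document}
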